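\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mdalg}{Algorithm}
\newenvironment{Algorithm}{\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]\begin{mdalg}}{\end{mdalg}\end{tcolorbox}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\DS}{\textnormal{\texttt{DS}}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\poly}{\mathrm{poly}}

\title{Greenwald-Khanna Summaries for Distance to Monotonicity\\ in Sliding Windows}
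\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance to monotonicity of a sequence is the least number of elements whose removal leaves it sorted. For a whole stream, it can be approximated within a factor $1+\eps$ in polylogarithmic space [Saks and Seshadhri, SODA'13; Naumovitz and Saks, SODA'15]. For a sliding window of the last $W$ elements, the best known algorithm has ratio $4+\eps$ and uses $O(\eps^{-2}\log^2(\eps W))$ words [Chan et al., ISAAC'11].

\medskip
We give a deterministic $(1+\eps)$-approximation for sliding windows. It stores $O(\eps^{-1}\log(2+\eps W))$ elements and $\widetilde O(\eps^{-1}\log^2 W)$ further bits, and it answers queries about every window length up to $W$. This matches the known lower bound up to the hidden factor, which is polylogarithmic in $\eps^{-1}\log W$. We also obtain a $(1+\eps)$-approximation of the longest increasing subsequence of a window in $\sqrt{W/\eps}\cdot\poly\log W$ space, which is nearly optimal for deterministic algorithms.

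\medskip
Our main tool is a variant of the Greenwald-Khanna quantile summary, built on the analysis by bands and segments of Assadi, Joshi, Prabhu, and Shah [ICDT'23]. It incurs its error at a fixed rate, and therefore preserves increasing subsequences in all windows at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1,x_2,\ldots$ be elements of a totally ordered universe. For $a\le b$, the \emph{window} $(a,b]$ is the sequence $x_{a+1},\ldots,x_b$. We write $L(a,b)$ for the length of its longest non-decreasing subsequence (LIS), and
\[
D(a,b):=(b-a)-L(a,b)
\]
for its \emph{distance to monotonicity}. This is a standard measure of how far data is from being sorted. For a permutation, it is the Ulam distance to the identity.

We work in the \emph{sliding-window} model of Datar, Gionis, Indyk, and Motwani~\cite{DGIM02}. Elements arrive one at a time, memory is limited, and only the last $W$ elements matter. Computing the distance exactly takes linear space even when nothing expires~\cite{GJKK07}, so the goal is the following data structure.

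\begin{definition}[\textbf{Monotonicity Summary}]\label{def:summary}
An \emph{$\eps$-approximate monotonicity summary} for windows of length at most $W$ reads the stream once. After any number $t$ of elements, and for any $1\le w\le\min(t,W)$, it returns a number between $D(t-w,t)$ and $(1+\eps)D(t-w,t)$.
\end{definition}

Without expiration, the problem has been studied for two decades. Gopalan, Jayram, Krauthgamer, and Kumar~\cite{GJKK07} gave a randomized $(4+\eps)$-approximation in polylogarithmic space, and Erg\"un and Jowhari~\cite{EJ08} gave a deterministic $(2+\eps)$-approximation. Saks and Seshadhri~\cite{SS13} reached ratio $1+\eps$ with a randomized algorithm that uses $O(\eps^{-1}\log^2 n)$ words on a stream of length $n$. Naumovitz and Saks~\cite{NS15} reached it deterministically in polylogarithmic space. They also proved lower bounds of $\Omega(\eps^{-1}\log^2 n)$ bits for deterministic algorithms and $\Omega(\eps^{-1}\log^2 n/\log\log n)$ bits for randomized ones.

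Sliding windows have lagged behind. Chan, Lam, Lee, Pan, Ting, and Zhang~\cite{CLL11}, motivated by monitoring packet reordering in networks, gave a deterministic $(4+\eps)$-approximation in $O(\eps^{-2}\log^2(\eps W))$ words. To our knowledge, this has not been improved. The usual way to transfer a streaming algorithm to windows is the smooth histogram of Braverman and Ostrovsky~\cite{BO07}, but $D$ is not smooth. Indeed, all suffixes of a sorted run have distance zero. If a long sorted run of smaller values follows, their distances become equal to their original lengths.

Two questions remain. Is ratio $1+\eps$ achievable in sliding windows with polylogarithmic space? If so, how much more space than the whole-stream lower bound does it take?

\subsection{Our Contributions}

We answer the first question affirmatively, and the second up to lower-order factors. Let $\lambda:=\log(\eps^{-1}\log W)$. In Section~\ref{sec:final}, we give a deterministic comparison-based monotonicity summary that stores
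\[
O\big(\eps^{-1}\log(2+\eps W)\big)\ \text{ elements and }\ O\big(\eps^{-1}\log^2W\cdot\lambda^2\log(2/\eps)\big)\ \text{ further bits}
\]
(Theorem~\ref{thm:main}). For constant $\eps$ and integers of magnitude $\poly(W)$, this is $O(\log^2W\,(\log\log W)^2)$ bits, against a lower bound of $\Omega(\log^2W)$. Compared with~\cite{CLL11}, the ratio drops from $4+\eps$ to $1+\eps$, and the number of words drops to nearly its square root. We do not know whether the factor $\lambda^2\log(2/\eps)$ can be removed.

Our starting point is the treatment of Greenwald-Khanna (GK) summaries~\cite{GK01} by Assadi, Joshi, Prabhu, and Shah~\cite{AJPS23}. They group elements into \emph{bands} by age and let weight move only to elements whose band is at least as high. An element leaves only together with the \emph{segment} of younger elements before it. As a result, each band keeps $O(1/\eps)$ elements, and the error budget need not be divided among the bands.

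The GK guarantee is cumulative, however. Budget saved over a long time can be spent in one deletion, and this can ruin a short window. In Section~\ref{sec:drain}, we keep the bands and segments but move weight \emph{one unit per step}. The resulting summary defines a \emph{surrogate order} on the stream that nearly preserves the LIS of every window (Theorem~\ref{thm:drain}). In this order, a new element can be compared with old elements whose values have been discarded.

Section~\ref{sec:additive} runs a merge-and-reduce scheme in the surrogate order, and estimates $L$ in each window up to a small fraction of its length (Theorem~\ref{thm:additive}). The scheme refers to $\widetilde O(\eps^{-1}\log^2W)$ old elements, but each costs only $O(\lambda)$ bits. This is where the GK idea saves a logarithmic factor. Section~\ref{sec:final} then turns the additive guarantee into a multiplicative one for $D$.

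Finally, Section~\ref{sec:lis} gives a $(1+\eps)$-approximation of $L$ itself in $\sqrt{W/\eps}\cdot\poly\log W$ space (Theorem~\ref{thm:lis}). Smooth histograms~\cite{BO07}, applied to the algorithm of~\cite{GJKK07}, need a further factor $1/\eps$. Deterministic algorithms need $\Omega(\sqrt{W/\eps})$ bits for $1/W<\eps\le1/6$~\cite{EJ08} (see also~\cite{GG07}).

\subsection{Further Related Work}

Several of our ingredients have precedents. Merging tables of range-restricted distances is the approach of~\cite{NS15}. The representation of such tables by planar point sets, and the ``links'' of Section~\ref{sec:final}, come from Tiskin's theory of semi-local string comparison~\cite{Tis08}. We prove the facts we need from it directly. Our rounding of point sets is in the spirit of the approximate range counting of Wei and Yi~\cite{WY18}. The hierarchy of blocks follows the quantile algorithms of~\cite{MRL98,AM04}, and the tokens of Section~\ref{sec:final} resemble the histograms of~\cite{DGIM02}. Unit decrements are familiar from the Misra-Gries summary~\cite{MG82}.

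Albert et al.~\cite{AGH04} compute the LIS of sliding windows exactly, and Lemma~\ref{lem:small} is a truncated form of their structure. Azarmehr et al.~\cite{ABC26} study distance to monotonicity when the edges of a poset are streamed, which is a different model.

\section{Basic Setup}\label{sec:setup}

Logarithms are in base two, $W\ge4$, and $0<\eps\le1$. We order equal values by arrival time. Hence all elements are distinct, and we may speak of increasing subsequences.

\subsection{Windows and Blocks}

We start a fresh copy of the algorithm every $W$ steps and discard it after $2W$ steps. Two copies are alive at a time, and the older one has seen the entire query window. So from now on \emph{the stream has length at most $n:=2W$, and at time $t$ we answer queries for all windows $(a,t]$ with $0\le a<t$.}

A \emph{block of level $j$} is a window $(\sigma,\sigma+2^j]$ with $\sigma$ a multiple of $2^j$. A window of length $w$ is a disjoint union of blocks, with at most two of each level $0,\ldots,\floor{\log w}$.

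\subsection{Bands}

We use the bands of~\cite{GK01,AJPS23}, with one element per time step.

\begin{definition}[\textbf{Bands}]
Let $\theta_\alpha(t):=2^\alpha(\floor{t/2^\alpha}-1)$. At time $t\ge u$, the \textbf{band} of $x_u$ is the least $\alpha\ge0$ with $u>\theta_\alpha(t)$. We write $\Band_\alpha$ for the elements of band $\alpha$, and $\Band_{\le\alpha}$ for those of band at most $\alpha$.
\end{definition}

\begin{observation}\label{obs:bands}
The following hold.
\begin{enumerate}
\item $\Band_{\le\alpha}=\{x_u:\theta_\alpha(t)<u\le t\}$, and $t-\theta_\alpha(t)<2^{\alpha+1}$. Also $\Band_0=\{x_t\}$, and bands above $\log t$ are empty.
\item For $\alpha\ge1$, $\Band_\alpha$ changes only at multiples of $2^{\alpha-1}$. The band of an element never decreases, and it grows by at most one per step.
\item If $\theta=\theta_\alpha(t)$ and $\theta<t'\le t$, then $\theta=\theta_\beta(t')$ for some $\beta$.
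\end{enumerate}
\end{observation}

The first two items follow from the definition, using $\theta_\alpha(t)\le t-2^\alpha\le\theta_{\alpha-1}(t-1)\le\theta_{\alpha-1}(t)$. For the third, take $\beta=\floor{\log(t'-\theta)}\le\alpha$ and note that $2^\beta$ divides $\theta$.

\subsection{Two Exchange Inequalities}

Let $L(a,t;y)$ be the length of the longest increasing subsequence of $(a,t]$ whose elements are all at most $y$. For $a<t$,
\begin{equation}\label{eq:dp}
L(a,t;y)=\begin{cases}L(a,t-1;y)&\text{if }y<x_t,\\ \max\{L(a,t-1;y),\ L(a,t-1;x_t)+1\}&\text{if }y\ge x_t.\end{cases}
\end{equation}

\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item If $a\le a'<b'\le b$, then $L(a,b)+L(a',b')\le L(a,b')+L(a',b)$.
\item If $a\le a'\le t$ and $y\le y'$, then $L(a,t;y)+L(a',t;y')\le L(a,t;y')+L(a',t;y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $t\ge b$ in (i). A \emph{staircase} is a sequence $y_0\le\cdots\le y_t$ of values, where $\pm\infty$ are allowed. Its \emph{score} is
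\[
\#\{i:y_{i-1}<x_i\le y_i\}=\sum_{i=1}^t\big(\mathbf 1[x_i\le y_i]-\mathbf 1[x_i\le y_{i-1}]\big).
\]
The counted elements are increasing. Thus $L(a,b)$ is the best score subject to $y_a=-\infty$ and $y_b=+\infty$, and $L(a,t;y)$ is the best score subject to $y_a=-\infty$ and $y_t\le y$.

Each indicator depends on a single coordinate of the staircase. So replacing two staircases by their pointwise maximum and minimum preserves the total score. Do this to optimal staircases for the two terms on the left of either inequality. The maximum and the minimum are feasible for the first and second term on the right, respectively.
\end{proof}

\section{A Draining $O(\ell\log(2+n/\ell))$ Size Summary}\label{sec:drain}

Fix an integer $\ell\ge1$. The \emph{draining summary} $\DS$ holds \emph{entries} $e_1<\cdots<e_s$, which are stream elements. Each entry $e_i$ has its arrival time, an integer \emph{weight} $g_i$, and a \emph{class} in $\{0,1,2\}$. Its \emph{priority} is the pair (band, class), compared lexicographically. Two sentinels $e_0=-\infty$ and $e_{s+1}=+\infty$ have higher priority than all entries.

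\begin{Algorithm}\label{alg:drain}
Updating the draining summary.

For each arriving element $x_t$:
\begin{enumerate}
\item Insert $x_t$ with weight $\ell$ and class $0$. Let $p_t$ be its left neighbor (possibly $e_0$).
\item For each $\alpha\ge1$ such that $2^{\alpha-1}$ divides $t$, number the entries of $\Band_\alpha$ from left to right, starting at $1$. Give class $0$ to the odd numbers, class $2$ to the multiples of $4$, and class $1$ to the rest.
\item For $0\le i\le s$, let $f_i=1$ if $e_i$ has strictly lower priority than $e_{i+1}$, and $f_i=0$ otherwise. Set $g_i\leftarrow g_i+f_{i-1}-f_i$ for $1\le i\le s$.
\item Delete all entries of weight zero.
\end{enumerate}
\end{Algorithm}

In Line (iii), an entry passes one unit to its right neighbor whenever that neighbor has higher priority. Units that reach $e_{s+1}$ are discarded. Weights are positive before this line, so they never become negative.

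\begin{definition}[\textbf{Surrogate Order}]
The total order $\prec$ starts with $e_0$ alone. When $x_t$ arrives, it is placed \emph{immediately after} $p_t$ in the order of all earlier elements, including the deleted ones. We write $L^\prec(a,t)$ for the length of the longest $\prec$-increasing subsequence of $(a,t]$.
\end{definition}

\begin{theorem}\label{thm:drain}
Algorithm~\ref{alg:drain} holds $O(\ell\log(2+n/\ell))$ entries at all times. For every window $(a,t]$,
\[
L(a,t)-\frac{t-a}{\ell}\ \le\ L^\prec(a,t)\ \le\ L(a,t).
\]
\end{theorem}

We prove the size bound in Section~\ref{sec:drain-space} and the two inequalities in Section~\ref{sec:drain-error}.

\subsection{Space Analysis}\label{sec:drain-space}

Call a set $Z$ of entries \emph{low} if each member has strictly lower priority than each entry outside $Z$. A \emph{segment} of $Z$ is a maximal run of consecutive entries that belong to $Z$.

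\begin{observation}\label{obs:drain}
Line (iii) decreases the total weight of a low set by exactly its number of segments.
\end{observation}

This is because the weight of a segment $e_i,\ldots,e_j$ changes by $f_{i-1}-f_j=0-1$. The same unit of flow can thus serve segments of many nested low sets. We first derive the analog of the coverage bound of~\cite{AJPS23}.

\begin{claim}\label{clm:cover}
During step $t$, the entries of $\Band_{\le\alpha}$ have total weight at most $\ell\,(t-\theta_\alpha(t))$.
\end{claim}
\begin{proof}
Let $\theta=\theta_\alpha(t)$. By Observation~\ref{obs:bands}(iii), the entries that arrived after time $\theta$ form a low set in each step from their first arrival up to $t$. By Observation~\ref{obs:drain}, their weight grows only through insertions, and each insertion adds $\ell$.
\end{proof}

For $\alpha\ge1$ and $h=2^{\alpha-1}$, a \emph{phase} of band $\alpha$ consists of the steps $\tau,\ldots,\tau+h-1$, where $\tau$ is a positive multiple of $h$. Within a phase, $\Band_\alpha$ is fixed, and its classes are assigned only in step $\tau$.

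\begin{lemma}\label{lem:phase}
If band $\alpha$ has $M$ entries at the start of a phase, at most $M/4+8\ell$ of them survive the phase.
\end{lemma}
\begin{proof}
At most $M/4$ of the entries have class $2$. We show that for $c\in\{0,1\}$, at most $4\ell$ entries of class $c$ survive. Let $Z$ consist of the entries of bands below $\alpha$, together with the entries of band $\alpha$ and class at most $c$. This set is low. After Line (ii) of step $\tau$ and until the phase ends, it changes only through insertions and deletions.

\begin{claim}
Throughout the phase, the surviving entries of band $\alpha$ and class $c$ lie in distinct segments of $Z$.
\end{claim}
\begin{proof}
Take two of them. When classes are assigned, an entry of band $\alpha$ and larger class lies between them, and that entry is outside $Z$. An entry $e_i$ is deleted only if $f_{i-1}=0$ and $f_i=1$. In that case both of its neighbors have priority at least that of $e_i$, and neither loses weight in this step. So if $e_i$ is outside $Z$ and lies between our two entries, then its neighbors are also outside $Z$, lie between them, and remain. The two entries are therefore always separated.
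\end{proof}

Suppose that $r$ entries of class $c$ survive. By Observation~\ref{obs:drain}, $Z$ loses at least $rh$ weight during the phase. Let $\theta=\theta_\alpha(\tau)=\theta_\alpha(\tau+h-1)$. By Claim~\ref{clm:cover}, the initial weight of $Z$ plus the weight inserted later in the phase is at most
\[
\ell(\tau-\theta)+\ell(h-1)<\ell\cdot2^{\alpha+1}=4\ell h.
\]
Hence $r\le4\ell$.
\end{proof}

\begin{lemma}\label{lem:size}
Every band has at most $32\ell$ entries at all times.
\end{lemma}
\begin{proof}
Band $0$ has at most one entry. For the other bands, we show by induction on time that each phase starts with at most $32\ell$ entries and ends with at most $16\ell$. The second bound follows from the first by Lemma~\ref{lem:phase}. Suppose that a phase of band $\alpha$ starts in step $\tau$. In step $\tau-1$, its entries were in band $\alpha-1$ or $\alpha$. Each of these two bands was then empty, was band $0$, or was finishing a phase. So together they contribute at most $32\ell$ entries.
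\end{proof}

By Observation~\ref{obs:bands}(i), the summary has at most $\sum_{\alpha\le\log n}\min(2^{\alpha+1},32\ell)=O(\ell\log(2+n/\ell))$ entries.

\subsection{Error Analysis}\label{sec:drain-error}

\begin{lemma}\label{lem:sound}
If $u<t$ and $x_u\prec x_t$, then $x_u<x_t$. Consequently, $L^\prec(a,t)\le L(a,t)$.
\end{lemma}
\begin{proof}
We maintain the following invariant: if $y$ has arrived (or is $e_0$), $e\in\{e_0,\ldots,e_s\}$, and $y\preceq e$, then $y\le e$. In particular, $\prec$ and $<$ agree on the entries. Deletions clearly preserve the invariant.

Consider the insertion of $x_t$. If $y\prec x_t$, then $y\preceq p_t$, and so $y\le p_t<x_t$. This also proves the lemma. If $x_t\prec e$ for an entry $e$, then $p_t\prec e$ and so $p_t<e$. Since $p_t$ is the left neighbor of $x_t$, we get $x_t<e$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every window, $L^\prec(a,t)\ge L(a,t)-(t-a)/\ell$.
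\end{lemma}
\begin{proof}
Fix $a$. For the analysis only, we attach a number $\varphi(e)$ to each $e\in\{e_0,\ldots,e_s\}$. All of these are zero at the end of step $a$. Let $t$ be the number of elements inserted so far, and let $d$ be the number of executions of Line (iii) after step $a$. Let $F(e)$ be the length of the longest $\prec$-increasing subsequence of $(a,t]$ whose elements are all $\preceq e$. Let $p(y)$ be the largest of $e_0,\ldots,e_s$ that is at most $y$. We maintain, for all $e$, $i$, and $y$,
\[
\text{(I)}\ \ \varphi(e)\le\ell F(e),\qquad
\text{(II)}\ \ \varphi(e_i)-\varphi(e_{i-1})\le g_i,\qquad
\text{(III)}\ \ \varphi(p(y))\ge\ell L(a,t;y)-d.
\]

\emph{Line (i).} Let $\xi=\varphi(p_t)+\ell$. Set $\varphi(x_t)=\xi$, and replace $\varphi(e)$ by $\max(\varphi(e),\xi)$ for all entries $e>x_t$. Property (I) holds because $x_t$ extends every subsequence counted by $F(p_t)$. For (II), the new entry has difference $\ell$, which equals its weight. Every later difference becomes at most the maximum of zero and its old value. For (III), nothing changes when $y<x_t$. When $y\ge x_t$, the new value of $\varphi(p(y))$ is at least its old value, and it is at least $\xi\ge\ell(L(a,t-1;x_t)+1)-d$. Now apply \eqref{eq:dp}.

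\emph{Line (iii).} Decrease $\varphi(e_i)$ by $f_i$ for each $i$. Both sides of (II) change by $f_{i-1}-f_i$. Property (I) persists, and so does (III), since $d$ grows by one.

\emph{Line (iv).} If $g_i=0$, then $\varphi(e_{i-1})\ge\varphi(e_i)$ by (II). So deleting $e_i$ preserves (II) and (III).

At the end of step $t$, taking $y=+\infty$ gives $\ell L^\prec(a,t)\ge\varphi(e_s)\ge\ell L(a,t)-(t-a)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:drain}.

\begin{remark}[Comparing without values]\label{rem:values}
Suppose that we know the relative $\prec$-order of the entries of $\DS$ and of some other past elements. When $x_t$ arrives, we find $p_t$ by comparing $x_t$ with the entries. This determines the position of $x_t$ relative to all the other elements too. Thus an algorithm can refer to $M$ past elements in the surrogate order using $O(\log(M+s))$ bits for each reference, namely its rank among the elements currently in use.
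\end{remark}

\section{A Summary with Additive Error}\label{sec:additive}

In this section, we estimate $L^\prec$. For the analysis, we identify each element with its rank in $\{1,\ldots,n\}$ under the final surrogate order. The algorithm only uses the relative order of elements that have already arrived.

\subsection{Sketches of Blocks}

For a window $B$ and $0\le z\le y\le n$, let $T_B(z,y)$ be the length of the longest $\prec$-increasing subsequence of $B$ with ranks in $(z,y]$. If $B'$ immediately follows $B$, then $T_{B\cup B'}=T_B\otimes T_{B'}$, where
\[
(T\otimes T')(z,y):=\max_{z\le r\le y}\big(T(z,r)+T'(r,y)\big).
\]

\begin{definition}[\textbf{Sketch}]
A \textbf{sketch} $S$ consists of a \textbf{unit} $q$, a multiset $P$ of elements, and a multiset $R$ of pairs $(u,v)$ of elements with $u\le v$. The elements that appear in $P$ or $R$ are its \textbf{coordinates}. For $0\le z,y\le n$, let
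\[
P(z,y):=\#\{u\in P:z<u\le y\},\qquad R(z,y):=\#\{(u,v)\in R:z<u,\ v\le y\}.
\]
For $z\le y$, define $T_S(z,y):=q\,(P(z,y)-R(z,y))$. The \textbf{error} of $S$ for a window $B$ is $\max_{z\le y}|T_S(z,y)-T_B(z,y)|$.
\end{definition}

A single element $x$ has the sketch $q=1$, $P=\{x\}$, $R=\emptyset$, with error zero. We need two operations on sketches.

\begin{lemma}[Merging]\label{lem:merge}
Let $S=(q,P,R)$ and $S'=(q,P',R')$. There is a sketch $S''=(q,P\uplus P',R'')$ with $T_{S''}=T_S\otimes T_{S'}$ and $|R''|\le|R|+|P'|$, whose coordinates are among those of $S$ and $S'$.
\end{lemma}
\begin{proof}
For all $0\le z,r,y\le n$, put
\[
A(z,r)=R(z,r)+P'(z,r),\qquad A'(r,y)=R'(r,y)+P(r,y),\qquad H(z,y)=\min_{0\le r\le n}\big(A(z,r)+A'(r,y)\big).
\]
Both $A$ and $A'$ are nonnegative, non-increasing in the first argument, and non-decreasing in the second. They vanish when the first argument is at least the second. Hence $H(z,y)=0$ for $z\ge y$. For $z\le y$, the minimum is attained at some $r\in[z,y]$, which gives
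\begin{equation}\label{eq:H}
(T_S\otimes T_{S'})(z,y)=q\,\big(P(z,y)+P'(z,y)-H(z,y)\big).
\end{equation}

Call a function $G$ \emph{Monge} if $G(z,y)+G(z',y')\le G(z,y')+G(z',y)$ whenever $z\le z'$ and $y\le y'$. The functions $A$ and $A'$ are Monge, since the difference of the two sides counts points in a rectangle. We check that $H$ is Monge. Let $r_1$ attain $H(z,y')$ and let $r_2$ attain $H(z',y)$. Bound $H(z,y)$ using $\min(r_1,r_2)$, and bound $H(z',y')$ using $\max(r_1,r_2)$. The inequality then follows from the Monge property of $A'$ if $r_1\le r_2$, and from that of $A$ otherwise.

So we can let $R''$ contain each pair $(u,v)$ with multiplicity
\[
H(u-1,v)-H(u,v)-H(u-1,v-1)+H(u,v-1)\ \ge\ 0.
\]
This multiplicity is zero if $u>v$, and also if $u$ or $v$ is not a coordinate of $S$ or $S'$. Since $H(n,\cdot)=H(\cdot,0)=0$, telescoping gives $R''(z,y)=H(z,y)$. Now \eqref{eq:H} gives $T_{S''}=T_S\otimes T_{S'}$. Finally, $|R''|=H(0,n)\le A(0,n)=|R|+|P'|$.
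\end{proof}

When the sketches of adjacent windows are merged, the error of the result is at most the sum of their errors.

\begin{lemma}[Halving]\label{lem:halve}
Let $N$ be a power of two, and let $S=(q,P,R)$ have $|R|\le2N$. There is a sketch $(2q,\widehat P,\widehat R)$ with $|\widehat P|\le|P|/2$ and $|\widehat R|\le|R|/2$, whose coordinates are among those of $S$, and whose table differs from $T_S$ by at most $q(\log N+3)$ everywhere.
\end{lemma}
\begin{proof}
Let $\widehat P$ consist of the second, fourth, \ldots\ smallest members of $P$. Then $|P(z,y)-2\widehat P(z,y)|\le1$.

For $R$, build a binary tree of depth at most $d=\log N+1$ whose leaves are the distinct first coordinates, in order. Read the pairs in order of their second coordinates. The \emph{balance} of a node is the number of pairs read so far with first coordinate below that node, minus twice the number of such pairs output so far. After every second pair, the root has balance $2$. At that point, walk down from the root through nodes of positive balance to a leaf $u$. Output $(u,v)$, where $v$ is the second coordinate of the pair just read. The leaf had positive balance, so some pair $(u,v')$ was read, and thus $u\le v'\le v$.

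All balances stay at least $-1$. Fix $z$ and $y$, and consider the moment when exactly the pairs with second coordinate at most $y$ have been processed. Then $R(z,y)-2\widehat R(z,y)$ is the total balance of the leaves greater than $z$. These leaves are a disjoint union of at most $d$ subtrees, and so are the remaining leaves. So both totals are at least $-d$. Their sum is $0$ or $1$, and hence $|R(z,y)-2\widehat R(z,y)|\le d+1$.
\end{proof}

\subsection{The Algorithm}

Fix $0<\eta\le1$. Let $\ell=\ceil{3/\eta}$ and $\Lambda=\ceil{\log(12/\eta)}$. Let $N$ be the least power of two with
\[
N\ge9\kappa(\log n+1)/\eta,\qquad\text{where }\kappa:=\log N+3,
\]
and let $q_k=\max(1,2^k/N)$. At time $t$, the \emph{scale} of a completed block $(\sigma,\sigma+2^j]$ is $\floor{\log(t-\sigma)}$. We keep the sketch of a block of scale $k$ at unit $q_k$.

\begin{Algorithm}\label{alg:additive}
Estimating the LIS of every window with additive error.

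For each arriving element $x_t$:
\begin{enumerate}
\item Run Algorithm~\ref{alg:drain} on $x_t$, and create the sketch of the block $(t-1,t]$.
\item For $j=1,2,\ldots$ while $2^j$ divides $t$, create the sketch of $(t-2^j,t]$ by merging the sketches of its two halves. Halve the result if $q_j>q_{j-1}$.
\item For each older block whose scale has just become $k$, drop its sketch if its level is $k-\Lambda$. Otherwise, halve its sketch if $q_k>q_{k-1}$.
\end{enumerate}
\textbf{Query$(a)$.} Let $w=t-a$ and $k=\floor{\log w}$. Decompose $(a,t]$ into blocks. Halve a copy of each block's sketch until its unit is $q_k$, using the empty sketch for dropped blocks. Merge these from left to right into $(q_k,P,R)$, and return $\widehat L=q_k(|P|-|R|)$.
\end{Algorithm}

Line (ii) is run before Line (iii), so both halves have unit $q_{j-1}$ when they are merged. In a query, every block has scale at most $k$.

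\begin{theorem}\label{thm:additive}
At every time $t\le n$ and for every $a<t$, Algorithm~\ref{alg:additive} returns an integer $\widehat L$ with $|\widehat L-L(a,t)|\le\eta(t-a)$. It stores $O(\eta^{-1}\log(2+\eta n))$ elements and
\[
O\big(\eta^{-1}\log^2n\cdot\log^2(\eta^{-1}\log n)\cdot\log(2/\eta)\big)
\]
further bits. Updates and queries take $\poly(\eta^{-1}\log n)$ time.
\end{theorem}

\subsection{Error Analysis}

By induction, a sketch of a window $B$ with unit $q$ satisfies
\begin{equation}\label{eq:mass}
|P|,\,|R|\le|B|/q.
\end{equation}
Thus every sketch that we halve has $|R|\le2N$. A halving from unit $q_i$ to $q_{i+1}$ occurs only when $q_i=2^i/N$, so by Lemma~\ref{lem:halve} it adds at most $\kappa2^i/N$ to the error. Consider a query with window length $w$.

A sketch of level $j$ is created with error at most $j\kappa2^{j-1}/N$, by induction on $j$. Over the blocks of the query, these errors sum to at most $k\kappa w/(2N)$. Later halvings add at most $\sum_{i<k}\kappa2^i/N\le\kappa w/N$ to each of at most $2(k+1)$ blocks. These two contributions total at most $3(k+1)\kappa w/N\le\eta w/3$.

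A dropped block has level at most $k-\Lambda$, and the empty sketch has error at most the length of the block. So dropped blocks contribute at most $4\cdot2^{k-\Lambda}\le\eta w/3$.

Evaluating the merged sketch at $(z,y)=(0,n)$ gives $|\widehat L-L^\prec(a,t)|\le2\eta w/3$. Theorem~\ref{thm:drain} adds at most $w/\ell\le\eta w/3$. This proves the error bound.

\subsection{Space Analysis and Implementation}

Let $\mu=\log(\eta^{-1}\log n)$, so that $N=O(\eta^{-1}\mu\log n)$. At most $2^{k-j}$ blocks have level $j$ and scale $k$. By \eqref{eq:mass}, their sketches contain at most $2\cdot2^k/q_k\le2N$ elements and pairs in total. We keep only blocks with $0\le k-j<\Lambda$. So there are $O(\eta^{-1}\log n)$ stored blocks, with $O(N\Lambda\log n)$ coordinates altogether.

By Remark~\ref{rem:values}, each coordinate takes $O(\mu)$ bits. The total is $O(N\Lambda\mu\log n)$ bits, as claimed. Only the entries of $\DS$ have their values stored. Their weights and arrival times take $O(\log(\ell n))$ bits each, which fits in the same bound.

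Both operations on sketches use only the relative order of the coordinates. To merge, we loop over pairs of coordinates and evaluate $H$ on demand by counting. To halve, we keep the tree of balances. A query handles one block at a time, and its running sketch has $|P|,|R|\le w/q_k\le2N$. So the working memory is $O(N\mu+\log n)$ bits per operation, and all running times are polynomial in $\eta^{-1}\log n$. This completes the proof of Theorem~\ref{thm:additive}.

\section{The Final $(1+\eps)$-Approximate Summary}\label{sec:final}

We now return to the original order. Theorem~\ref{thm:additive} supplies, at time $t$, integers $\hD(a,t)$ with
\begin{equation}\label{eq:oracle}
|\hD(a,t)-D(a,t)|\le\eta(t-a)\qquad\text{for all }a<t.
\end{equation}
This is already a multiplicative guarantee when $D(a,t)$ is a constant fraction of $t-a$. We will reduce the general case to windows of that kind.

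\subsection{Links}

\begin{lemma}\label{lem:links}
There is a set of pairs of times $(u,v)$ with $u<v$, called \textbf{links}, such that:
\begin{enumerate}
\item $D(a,b)$ is the number of links with $a<u<v\le b$;
\item every link satisfies $v-u+1\le2D(u-1,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u<v$, let $\Delta(u,v)=D(u-1,v)-D(u,v)-D(u-1,v-1)+D(u,v-1)$. Then
\begin{align*}
\Delta(u,v)&=[L(u,v)-L(u,v-1)]-[L(u-1,v)-L(u-1,v-1)]\\
&=[L(u-1,v-1)-L(u,v-1)]-[L(u-1,v)-L(u,v)].
\end{align*}
Each bracket is $0$ or $1$. Also $\Delta(u,v)\ge0$: this is immediate if $v=u+1$, and otherwise follows from Lemma~\ref{lem:exchange}(i). Call $(u,v)$ a link if $\Delta(u,v)=1$. Item (i) follows by telescoping, since windows of length at most one have distance zero.

For a link, the two expressions give $L(u-1,v)=L(u-1,v-1)=L(u,v)$. Take longest increasing subsequences of $(u-1,v-1]$ and of $(u,v]$. If they shared an element, exchanging their tails there would give increasing subsequences of $(u-1,v]$ and $(u,v-1]$ with the same total length. That would force $\Delta(u,v)\le0$. So they are disjoint, and $2L(u-1,v)\le v-u+1$. This is (ii).
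\end{proof}

By (i), the distance of a window is at least the sum of the distances of any disjoint subwindows. By (i) and (ii), every link inside a window of distance $D$ has \emph{length} $v-u+1\le2D$.

For a block $B=(\sigma,\sigma+2^k]$, let $B^+=(\sigma,\sigma+2^{k+1}]$. A link $(u,v)$ is \emph{$k$-local} if $v\in B^+$, where $B$ is the block of level $k$ that contains $u$. Every link of length at most $2^k$ is $k$-local. The number of $k$-local links that start in $B$ is
\[
\nu(B):=D(\sigma,\sigma+2^{k+1})-D(\sigma+2^k,\sigma+2^{k+1}).
\]

\subsection{The Algorithm}

Let $\eta$ be the largest power of two that is at most $\eps/512$, and let $\gamma_k=\eta2^k$ for $0\le k\le\ceil{\log 2n}$. We compute an estimate $X(B)$ of $\nu(B)$ for every block. For each $k$, we also define a non-decreasing function $C_k$, with $C_k(0)=0$, which estimates how many $k$-local links start by a given time. The \emph{$i$-th token} of level $k$, for $i\ge1$, is the least $a$ with $C_k(a)\ge i\gamma_k$.

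\begin{Algorithm}\label{alg:final}
The monotonicity summary.

For each arriving element $x_t$, run Algorithm~\ref{alg:additive}. Then, for each $k$ such that $2^k$ divides $t$ and $\sigma:=t-2^{k+1}\ge0$, process $B=(\sigma,\sigma+2^k]$:
\begin{enumerate}
\item Call $B$ \emph{hot} if $\hD(\sigma,t)\ge\frac3{16}2^k$. If $B$ is hot, set $X(B)=\max\{0,\hD(\sigma,t)-\hD(\sigma+2^k,t)\}$. Otherwise, let $X(B)$ be the sum of $X$ over the two halves of $B$ (zero if $k=0$).
\item Set $C_k(\sigma+2^k)=C_k(\sigma)+X(B)$. For $\sigma\le a<\sigma+2^k$, set
\[
C_k(a)=C_k(\sigma)+\min\Big\{X(B),\ \max_{a'}\big(\hD(\sigma,t)-\hD(a',t)\big)\Big\},
\]
where $a'$ ranges over the multiples of $\max(1,\gamma_k)$ in $[\sigma,a]$.
\item For level $k$, keep only $C_k(\sigma+2^k)$, the last $1/\eta$ tokens, and the last three values of $X$.
\end{enumerate}
\textbf{Query$(a)$.} For each $k$, let $b=\theta_k(t)$ and
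\[
E_k=\begin{cases}\hD(a,t)&\text{if }a\ge b,\\ \hD(b,t)+\gamma_k\cdot\#\{\text{kept tokens of level $k$ that exceed }a\}&\text{if }a<b.\end{cases}
\]
Return $E/(1-184\eta)$, where $E=\max\{0,\ \max_k(E_k-11\gamma_k)\}$.
\end{Algorithm}

At time $t$, the processed blocks of level $k$ are exactly those that end by time $\theta_k(t)$.

\begin{theorem}\label{thm:main}
For all $W\ge4$ and $0<\eps\le1$, Algorithm~\ref{alg:final}, restarted as in Section~\ref{sec:setup}, is a deterministic comparison-based $\eps$-approximate monotonicity summary for windows of length at most $W$. It stores $O(\eps^{-1}\log(2+\eps W))$ elements and $O(\eps^{-1}\log^2W\cdot\lambda^2\log(2/\eps))$ further bits, where $\lambda=\log(\eps^{-1}\log W)$. Updates and queries take $\poly(\eps^{-1}\log W)$ time.
\end{theorem}

\subsection{Error Analysis}

The first lemma charges the errors of many blocks to the distance of the window, however long that window is.

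\begin{lemma}\label{lem:X}
Every processed block satisfies $|X(B)-\nu(B)|\le3\eta|B|$. Moreover, if $\mathcal B$ is a family of disjoint processed blocks with $B^+\subseteq(a,t]$ for all $B\in\mathcal B$, then
\[
\sum_{B\in\mathcal B}|X(B)-\nu(B)|\le96\eta\,D(a,t).
\]
\end{lemma}
\begin{proof}
Let $B$ have level $k$, and write $D(B^+)$ for the distance of $B^+$. The estimate of $D(B^+)$ has error at most $2\eta2^k\le2^k/16$.

If $B$ is hot, then $D(B^+)\ge|B^+|/16$, and $|X(B)-\nu(B)|\le3\eta|B|$ by \eqref{eq:oracle}. If $B$ is not hot, then $D(B^+)<2^k/4$. For $k=0$, this gives $\nu(B)=0=X(B)$. For $k\ge1$, all links inside $B^+$ have length below $2^{k-1}$, so they are $(k-1)$-local. Each half $Q$ of $B$ has $Q^+\subseteq B^+$. Hence $\nu(B)$ is the sum of $\nu$ over the two halves, just as $X(B)$ is.

By induction, $|X(B)-\nu(B)|\le3\eta\sum_Q|Q|$, where $Q$ ranges over the maximal hot blocks contained in $B$. These are disjoint, which gives the first bound.

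For the second, collect these blocks $Q$ over all $B\in\mathcal B$. They are disjoint, and each $Q^+$ lies in $(a,t]$. Choose a minimal subfamily of the intervals $Q^+$ with the same union, and sort it by left endpoints. The intervals in odd positions are pairwise disjoint, and so are those in even positions. Each of these two families has total length at most $16D(a,t)$, because $D(Q^+)\ge|Q^+|/16$. Therefore $\sum_Q|Q|\le32D(a,t)$.
\end{proof}

Fix a query, and let $D=D(a,t)$. Let $M_k\le D$ be the number of $k$-local links inside $(a,t]$. Let $E_k^*\ge E_k$ be the value that $E_k$ would have if all tokens were kept.

\begin{lemma}\label{lem:level}
For every $k$, we have $|E_k^*-M_k|\le11\gamma_k+96\eta D$. If $2^k\ge2D$, then $M_k=D$ and $E_k=E_k^*$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_k$ and $b=\theta_k(t)$. If $2^k\ge2D$, every link inside $(a,t]$ has length at most $2^k$, so $M_k=D$.

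Since $t-b<2^{k+1}$, every link inside $(b,t]$ is $k$-local, and $\hD$ has error at most $2\gamma$ on every suffix of $(b,t]$. This proves the lemma when $a\ge b$.

Now let $a<b$. Let $B_0,\ldots,B_r$ be the consecutive blocks of level $k$ such that $B_0=(\sigma,\sigma+2^k]$ contains $a+1$ and $B_r$ ends at $b$. Let $\tau=\sigma+2^{k+1}$ and $U(a')=D(\sigma,\tau)-D(a',\tau)$. For $\sigma\le a'\le\sigma+2^k$, this counts the $k$-local links that start in $(\sigma,a']$. Thus
\begin{equation}\label{eq:Mk}
M_k=D(b,t)+\sum_{i=0}^r\nu(B_i)-U(a).
\end{equation}

\begin{claim}\label{clm:partial}
$|C_k(a)-C_k(\sigma)-U(a)|\le5\gamma$.
\end{claim}
\begin{proof}
The function $U$ is non-decreasing and grows by at most one per step. Each term of the maximum in Line (ii) is within $4\gamma$ of $U(a')$, and the last $a'$ satisfies $a-a'\le\gamma$. So the maximum is within $5\gamma$ of $U(a)$. Taking the minimum with $X(B_0)$ preserves this, because $X(B_0)\ge\nu(B_0)-3\gamma\ge U(a)-3\gamma$.
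\end{proof}

The number of tokens that exceed $a$ is $J=\floor{C_k(b)/\gamma}-\floor{C_k(a)/\gamma}$. So $\gamma J$ is within $\gamma$ of
\[
C_k(b)-C_k(a)=\sum_{i=0}^rX(B_i)-\big(C_k(a)-C_k(\sigma)\big).
\]
We compare this with \eqref{eq:Mk}. By Lemma~\ref{lem:X}, the block $B_0$ contributes error at most $3\gamma$. The other blocks contribute at most $96\eta D$ in total, since $B_i^+\subseteq(a,t]$ for $i\ge1$. Together with Claim~\ref{clm:partial}, this gives
\[
\big|\gamma J-(M_k-D(b,t))\big|\le9\gamma+96\eta D.
\]
Adding the error $2\gamma$ of $\hD(b,t)$ proves the first statement. If $2^k\ge2D$, then $\gamma J\le2^k(\frac12+57\eta)\le2^k$. So $J\le1/\eta$, and all $J$ tokens were kept.
\end{proof}

By Lemma~\ref{lem:level}, $0\le E\le(1+96\eta)D$. This settles the case $D=0$. If $D\ge1$, take the $k$ with $2D\le2^k<4D$. Then
\[
E\ge D-22\gamma_k-96\eta D\ge(1-184\eta)D.
\]
The returned value therefore lies between $D$ and $\frac{1+96\eta}{1-184\eta}D\le(1+\eps)D$.

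\subsection{Space Analysis}

Besides Algorithm~\ref{alg:additive}, each of the $O(\log n)$ levels stores $O(1/\eta)$ integers of magnitude $O(n)$. This adds $O(\eta^{-1}\log^2n)$ bits. The two halves of a block are among the last three processed blocks of their level when Line (i) needs them. The function $C_k$ is constant between consecutive multiples of $\max(1,\gamma_k)$. So a block is processed with $O(1/\eta)$ queries to Algorithm~\ref{alg:additive}, and it creates $O(1/\eta)$ tokens. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:additive}, since $\eta=\Theta(\eps)$ and $n=2W$.

\begin{remark}[Optimality]
For integers in $\{1,\ldots,m\}$ with $m\ge W$, and for $\eps\ge W^{-1/2}$, Theorem~\ref{thm:main} uses $O(\eps^{-1}\log W\,(\log m+\lambda^3\log W))$ bits. Every deterministic summary needs $\Omega(\eps^{-1}\log W\log m)$ bits (Appendix~\ref{app:lower}). The gap is thus at most $O(\lambda^3)$, and it is constant once $\log m\ge\lambda^3\log W$.
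\end{remark}

\section{An Extension to the Longest Increasing Subsequence}\label{sec:lis}

The space in Theorem~\ref{thm:additive} is nearly linear in $1/\eta$. This lets us take $\eta$ polynomially small and approximate $L$ multiplicatively.

\begin{theorem}\label{thm:lis}
For $1/W\le\eps\le1$, a deterministic comparison-based algorithm approximates the LIS length of every window $(t-w,t]$ with $w\le W$ within a factor $1+\eps$. It stores $\sqrt{W/\eps}\cdot\poly\log W$ elements and bits.
\end{theorem}

Windows with a short LIS are handled exactly.

\begin{lemma}\label{lem:small}
For every integer $K\ge1$, we can report $L(a,t)$ if it is at most $K$, and otherwise report that it exceeds $K$, while storing $O(K)$ elements and times.
\end{lemma}
\begin{proof}
Let $a_t$ be the least $a$ with $L(a,t)\le K$. It is non-decreasing in $t$. By Lemma~\ref{lem:exchange}(ii) and telescoping, as in Lemma~\ref{lem:merge}, there is a set $\Pi$ of pairs (time, element) such that
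\[
L(a,t;y)=\#\{(u,x)\in\Pi:u>a,\ x\le y\}\qquad\text{for all }a_t\le a\le t\text{ and all }y.
\]
It has $L(a_t,t)\le K$ pairs, and their times are distinct. We store $\Pi$ and $a_t$.

When $x_{t+1}$ arrives, \eqref{eq:dp} lets us evaluate $L(a,t+1;y)$ from $\Pi$ for any $a\ge a_t$. Its second differences give the new set. This set has at most $K+1$ pairs, whose coordinates come from $\Pi$ and $(t+1,x_{t+1})$. If it has $K+1$ pairs, we remove the one with the least time $u$ and set $a_{t+1}=u$. Otherwise $a_{t+1}=a_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lis}]
Run Lemma~\ref{lem:small} with $K=\ceil{\sqrt{W/\eps}}$, and Algorithm~\ref{alg:additive} with $\eta=\eps K/(4W)$. Both $K$ and $1/\eta$ are $O(\sqrt{W/\eps})$. If the LIS length $L$ of the window is at most $K$, we know it exactly. Otherwise $|\widehat L-L|\le\eta W\le\eps L/4$, and so $\widehat L/(1-\eps/4)$ lies between $L$ and $(1+\eps)L$.
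\end{proof}

\appendix

\section{The Deterministic Lower Bound}\label{app:lower}

The following bound is essentially that of~\cite{NS15}. We include a proof only to fix the range of parameters.

\begin{lemma}
Let $W$ be sufficiently large, $m\ge W$, and $W^{-1/2}\le\eps\le1$. Every deterministic one-pass algorithm that approximates $D(0,W)$ within a factor $1+\eps$ on streams over $\{1,\ldots,m\}$ uses $\Omega(\eps^{-1}\log W\log m)$ bits.
\end{lemma}
\begin{proof}
Let $d_0=0$, $d_{j+1}=\floor{(1+\eps)d_j}+1$, and $r=\floor{\eps^{-1}\ln(1+\eps W/2)}$. Then $d_r\le((1+\eps)^r-1)/\eps\le W/2$. Choose values $v_1>\cdots>v_r$ in $\{2,\ldots,m\}$. The stream begins with $d_j-d_{j-1}$ copies of each $v_j$, in sorted order, and ends with $W-d_r$ copies of a value $y$.

Keeping any element larger than $y$ forces us to remove all $W-d_r\ge d_r$ final elements. So the distance is $d_j$, where $j$ is the number of chosen values above $y$. Since $(1+\eps)d_j<d_{j+1}$, the output determines $j$. The memory after the first $d_r$ elements determines this for every $y$, and hence determines the chosen set. It must therefore have at least $\log\binom{m-1}{r}=\Omega(\eps^{-1}\log W\log m)$ bits.
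\end{proof}

\end{document}
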